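# Univalent Duploids without the Equalizing Requirement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when the duploid of an adjunction can be made univalent. Szilvasy showed that the envelope duploid is univalent if the adjunction is fully equalizing and both of its categories are univalent. We give a construction that is univalent whenever *one* of the categories is, with no equalizing requirement and no universes. All remaining adjunctions are covered by a Rezk completion for unital magmoids, which exists as soon as categories have one. We also determine exactly when the envelope duploid itself is univalent, and prove a 2-categorical structure theorem for univalent duploids.

**Keywords:** Univalent Foundations · Duploids · Rezk Completion · Adjunction Models

## 1 Introduction

A *unital magmoid* has objects, morphisms, identities and a composition that may fail to associate. In a *duploid* this failure is controlled by polarities: each object is negative or positive, and shifts pass between the two kinds [8,6]. The motivating examples come from adjunctions. The duploid of an adjunction joins the Kleisli category of the monad, which models call-by-value, to the co-Kleisli category of the comonad, which models call-by-name.

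**Univalence.** A category is *univalent* when identifications of its objects are the same as isomorphisms. A *Rezk completion* of a category is a weak equivalence into a univalent one [1]. Szilvasy [11] extended univalence to unital magmoids, and observed that Munch-Maccagnoni's duploid of an adjunction generally lacks it. The *envelope duploid* was introduced there as a replacement, and the main theorem of [11] is the following.

> If $L\dashv R:\mathcal N\to\mathcal P$ is fully equalizing, and $\mathcal N$ and $\mathcal P$ are univalent, then its envelope duploid is univalent.

These hypotheses exclude common examples. Extension of scalars need not be equalizing, and a Kleisli category need not be univalent. Two problems are also left open in [11]: a Rezk completion for duploids, and a 2-categorical structure theorem.

**Contribution.** We remove the hypotheses and solve both problems.

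1. Our main result (Theorem 5) takes any adjunction in which one category is univalent, and constructs a univalent duploid with a weak equivalence from the envelope duploid. It holds in the universe-free type theory of [11].
2. If categories have Rezk completions, then so do all unital magmoids and all duploids. Every adjunction then has a univalent duploid, and the assumption is necessary for this (Theorem 6). The completion has the expected universal property (Theorems 2 and 3).
3. For an arbitrary adjunction, we give a necessary and sufficient condition for the envelope duploid to be univalent (Theorem 4). It is strictly weaker than the hypotheses above.
4. Univalent duploids are biequivalent to fully equalizing adjunctions between univalent categories, and our construction is a reflection onto these (Theorem 8).

Unlike those of [11], our proofs have not been checked by a proof assistant.

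**Related Work.** The closest work is [11], from which we take the definitions of univalence and the envelope duploid. Duploids, the test for thunkability in Lemma 2, and the 1-categorical structure theorem are due to Munch-Maccagnoni [8]. We compute with oblique morphisms in the manner of Mangel, Melliès and Munch-Maccagnoni [6], who also study functors between duploids.

For a single monad, Führmann [3] relates thunkable morphisms to coalgebras and to the equalizing requirement. Miranda [7] extends Führmann's reflection theorem to 2-cells. Ahrens et al. [2, Ch. 13] note that the Kleisli category of a monad on a univalent category is univalent as a thunk-force category just when thunkable isomorphisms lift uniquely. Condition (c) of Theorem 4 is a two-sided form of this. What is new is that it governs the envelope duploid.

Our main construction combines two known ideas. One is to obtain a univalent Kleisli category as a full image inside the Eilenberg–Moore category [13]. The other is to pass to coalgebras over algebras, as in Jacobs [4] and in the *nucleus* of Pavlovic and Hughes [9].

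Rezk completions are known for monoidal categories [15], enriched categories [14] and topoi [16]. A unital magmoid, unlike these, has no underlying category containing all its morphisms, so we complete a groupoid that acts on it. The use of charts in Section 3 adapts the technique of [1, Sec. 8].

## 2 Type Theory

We reason informally in Martin-Löf type theory with natural numbers, function extensionality and propositional truncation. Universes are used only where we say so. The words "exists" and "or" are truncated. We often define an element of a set by making a choice that is known to exist and checking that the result does not depend on it. This is an instance of unique choice.

Categories have hom-sets and are not assumed univalent. Composition $f;g$ is diagrammatic, while functors compose as $GF=G\circ F$. A functor is a *weak equivalence* if it is fully faithful and essentially surjective. It is an *equivalence* if moreover the preimages are chosen, and an *isomorphism* if it is fully faithful and an equivalence on objects. The *fan* of an object $a$ is $\sum_b(a\cong b)$. We use two standard facts.

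- **(C1)** A category is univalent if and only if all its fans are contractible. This is the fundamental theorem of identity types [10, Ch. 11].
- **(C2)** If $J:\mathcal A\to\mathcal B$ is a weak equivalence of categories and $\mathcal C$ is univalent, then precomposition $[\mathcal B,\mathcal C]\to[\mathcal A,\mathcal C]$ is an isomorphism [1, Thm. 8.4]. The proof uses no universes.

## 3 Unital Magmoids

In this section we reduce the Rezk completion of a unital magmoid to that of a groupoid, and prove its universal property.

### 3.1 Definitions and Properties

**Definition 1 ([8,11]).** A *unital magmoid* $\mathcal M$ is defined like a category, omitting associativity. A composable triple $(f,g,h)$ *associates* if $(f;g);h=f;(g;h)$.

- A morphism is *thunkable*, *intermediate* or *linear* if every triple having it in first, second or third position, respectively, associates.
- An object is *negative* if every morphism into it is thunkable, and *positive* if every morphism out of it is linear.

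The thunkable morphisms form a category $\mathcal M_t$, and the linear ones a category $\mathcal M_l$. An *lt-isomorphism* is an invertible morphism which, together with its inverse, is linear and thunkable. It is an *lti-isomorphism* if both are also intermediate. The lti-isomorphisms form a groupoid $\mathsf{core}\,\mathcal M$, and in a unital magmoid $a\cong b$ always refers to them.

**Definition 2 ([11]).** $\mathcal M$ is *univalent* if $\mathsf{core}\,\mathcal M$ is. Functors, natural transformations and weak equivalences are defined as for categories, with essential surjectivity taken up to lti-isomorphism.

Given $f:a\to b$, $u:a\cong a'$ and $v:b\cong b'$, the *transport* of $f$ is $f^{u,v}:=u^{-1};f;v$. Every triple containing an lti-isomorphism associates, so brackets are unnecessary, and

$$f^{\mathsf{id},\mathsf{id}}=f,\qquad (f^{u,v})^{u',v'}=f^{u;u',\,v;v'},\qquad \mathsf{id}^{u,u}=\mathsf{id},\qquad f^{u,v};g^{v,w}=(f;g)^{u,w}.\tag{1}$$

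Thus transport is a bijection on hom-sets, and a triple associates if and only if its transport does.

**Lemma 1.** *A weak equivalence preserves and reflects the five properties of Definition 1. Hence it restricts to a weak equivalence of cores, and weak equivalences compose.*

*Proof.* Each property says that all triples through a given morphism or object associate. Faithful functors reflect such statements. For preservation, take a triple through the image of the morphism or object. As the goal is a proposition, we may choose lti-isomorphisms from its remaining objects to objects in the image. The transported triple is the image of a triple that associates. ∎

### 3.2 The Rezk Completion

**Definition 3.** A *Rezk completion* of $\mathcal M$ is a weak equivalence $H:\mathcal M\to\widehat{\mathcal M}$ into a univalent unital magmoid.

Let $J:\mathsf{core}\,\mathcal M\to\mathcal G$ be a weak equivalence of categories. A *chart* of $x:\mathcal G$ is a pair $s=(a_s,\ e_s:Ja_s\cong x)$. Every object has a chart, and $Ja$ has the *canonical* chart $(a,\mathsf{id})$. For charts $s,s'$ of $x$, let $\tau_{ss'}:a_s\cong a_{s'}$ be the unique lti-isomorphism with $J\tau_{ss'};e_{s'}=e_s$. Then $\tau_{ss}=\mathsf{id}$ and $\tau_{ss'};\tau_{s's''}=\tau_{ss''}$.

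**Theorem 1.** *A unital magmoid has a Rezk completion if and only if its core has one as a category. The two completions may be taken to have the same objects.*

*Proof.* "Only if" is Lemma 1. Conversely, let $J$ be as above with $\mathcal G$ univalent.

The objects of $\widehat{\mathcal M}$ are those of $\mathcal G$. A morphism $f:x\to y$ is a family $f_{st}:a_s\to a_t$, indexed by charts $s$ of $x$ and $t$ of $y$, such that

$$f_{s't'}=(f_{st})^{\tau_{ss'},\,\tau_{tt'}}.\tag{2}$$

These families form a set. By (1), evaluation at any one pair $(s,t)$ is a bijection onto $\mathcal M(a_s,a_t)$. Put

$$(\mathsf{id}_x)_{ss'}:=\tau_{ss'},\qquad (f;g)_{sr}:=f_{st};g_{tr}.$$

By (1), the composite does not depend on the chart $t$, and both families satisfy (2). The unit laws hold because $\tau_{ss}=\mathsf{id}$. Let $Ha:=Ja$, and let $Hf$ be the family with value $f$ at the canonical charts. Then $H$ is a fully faithful functor.

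Fix charts for the four objects of a triple in $\widehat{\mathcal M}$. The triple associates if and only if its components do. Moreover, every triple of $\mathcal M$ containing $f_{st}$ consists of the components of a triple containing $f$: use canonical charts for the other two objects. So $f$ is thunkable, intermediate or linear if and only if $f_{st}$ is. It follows that $f$ is an lti-isomorphism if and only if $f_{st}$ is.

The formula $f\mapsto e_s^{-1};Jf_{st};e_t$ therefore defines a bijection from $x\cong y$ in $\widehat{\mathcal M}$ to $x\cong y$ in $\mathcal G$. By (2), it does not depend on the charts. So the fans of $\mathsf{core}\,\widehat{\mathcal M}$ are equivalent to those of $\mathcal G$, and $\widehat{\mathcal M}$ is univalent by (C1). The same bijection turns $e_s$ into an lti-isomorphism $Ha_s\cong x$, so $H$ is essentially surjective. ∎

A functor out of a univalent unital magmoid preserves lti-isomorphisms, since these all come from identifications. This is the only obstruction to extending a functor along $H$.

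**Theorem 2.** *Let $H:\mathcal M\to\widehat{\mathcal M}$ be a Rezk completion, and let $\mathcal U$ be a univalent unital magmoid.*

1. *For $G,G':\widehat{\mathcal M}\to\mathcal U$, restriction along $H$ is a bijection from natural transformations $G\Rightarrow G'$ to natural transformations $GH\Rightarrow G'H$. It preserves and reflects having linear, thunkable or lti-invertible components.*
2. *The map $G\mapsto GH$ is an equivalence from the type of functors $\widehat{\mathcal M}\to\mathcal U$ to the type of functors $\mathcal M\to\mathcal U$ that preserve lti-isomorphisms.*

*Proof.* Take charts with respect to the restriction of $H$ to cores. For $f:x\to y$, let $f_{st}$ be the unique morphism with $(Hf_{st})^{e_s,e_t}=f$. By (1), these satisfy (2), as well as $(\mathsf{id}_x)_{ss}=\mathsf{id}$ and $(f;g)_{sr}=f_{st};g_{tr}$.

*Part 1.* Naturality at $e_s$ forces an extension of $\alpha:GH\Rightarrow G'H$ to be
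$$\beta_x:=(\alpha_{a_s})^{Ge_s,\,G'e_s}.$$
This is independent of $s$ by naturality of $\alpha$ at $\tau_{ss'}$, and the canonical charts show that it extends $\alpha$. The naturality square of $\beta$ at $f$ is the transport of that of $\alpha$ at $f_{st}$. The last claim holds because the three classes of morphisms are closed under transport.

*Part 2.* Identifications of functors into $\mathcal U$ are the same as natural lti-isomorphisms. Indeed, for fixed $F$, the pairs $(F',\theta:F\cong F')$ form a contractible type: the data $(F'a,\theta_a)$ range over a product of fans, and then $F'f$ must be $(Ff)^{\theta_a,\theta_b}$, which is functorial by (1). So Part 1 shows that $G\mapsto GH$ is an embedding.

Now let $F:\mathcal M\to\mathcal U$ preserve lti-isomorphisms. By (C2) there is a functor $G_0:\mathsf{core}\,\widehat{\mathcal M}\to\mathsf{core}\,\mathcal U$ with isomorphisms $\theta_a:Fa\cong G_0Ha$, natural on the core. Put $\kappa_s:=\theta_{a_s};G_0e_s$, so that $F\tau_{ss'};\kappa_{s'}=\kappa_s$. Define
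$$Gx:=G_0x,\qquad Gf:=(Ff_{st})^{\kappa_s,\kappa_t}.$$
By (1) and (2), this is independent of the charts and functorial. The canonical charts give $GHf=(Ff)^{\theta_a,\theta_b}$. So $\theta$ is a natural lti-isomorphism $F\cong GH$, and $F=GH$. ∎

In particular, any two Rezk completions of $\mathcal M$ are isomorphic under $\mathcal M$, in a unique way.

## 4 Duploids

In this section we show that the Rezk completion of a duploid is again a duploid. All duploids are single-sorted unless stated otherwise.

**Definition 4 ([8,11]).** An *upshift* of $a$ is a negative object $a'$ with mutually inverse linear morphisms $\mathsf{force}:a'\to a$ and $\mathsf{delay}:a\to a'$. A *downshift* of $a$ is a positive object $a'$ with mutually inverse thunkable morphisms $\mathsf{wrap}:a\to a'$ and $\mathsf{unwrap}:a'\to a$. A *duploid* is a unital magmoid in which every object $a$ is negative or positive, and has a chosen upshift ${\Uparrow}a$ and downshift ${\Downarrow}a$.

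Note that $\mathsf{delay}$ is automatically thunkable, and $\mathsf{unwrap}$ linear. We use two facts from [11, Sec. 4].

- **(D1)** Objects related by an lt-isomorphism have the same polarities. In a duploid, every lt-isomorphism is an lti-isomorphism.
- **(D2)** In a univalent unital magmoid, the upshifts of an object form a proposition, and so do its downshifts.

**Definition 5.** A *duploid functor* is a functor that preserves negative objects, positive objects, linear morphisms and thunkable morphisms. The category $\mathbf{Dupl}(\mathcal D,\mathcal D')$ consists of the duploid functors and the natural transformations whose components are linear and thunkable.

**Lemma 2.** *A functor $F$ between duploids that sends the chosen upshifts to upshifts, and the chosen downshifts to downshifts, is a duploid functor.*

*Proof.* We recall the test of [8, Prop. 13], to confirm that it applies to any choice of shifts. Let $d:b\to b'$ be the delay of an upshift of $b$, and $w$ the wrap of a downshift of $b'$. Suppose that $(f,d,w)$ associates. Every $m$ out of $b'$ equals $w;m'$, where $m':=\mathsf{unwrap};m$ is linear. Hence $(f,d,m)$ associates for every $m$. Every $g$ out of $b$ equals $d;k$, where $k:=\mathsf{force};g$. As $b'$ is negative,
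$$(f;g);h=((f;d);k);h=(f;d);(k;h)=f;(d;(k;h))=f;(g;h).$$
So $f$ is thunkable if and only if $(f,d,w)$ associates.

It follows that $F$ preserves thunkable morphisms, and dually linear ones. If $a$ is negative, then $\mathsf{force}_a$ is an lt-isomorphism. Its image is an lt-isomorphism out of the negative object $F{\Uparrow}a$, so $Fa$ is negative by (D1). The positive case is dual. ∎

**Theorem 3.** *Let $H:\mathcal D\to\widehat{\mathcal D}$ be a Rezk completion of the unital magmoid underlying a duploid. Then $\widehat{\mathcal D}$ is a duploid. For every univalent duploid $\mathcal U$, precomposition*
$$\mathbf{Dupl}(\widehat{\mathcal D},\mathcal U)\to\mathbf{Dupl}(\mathcal D,\mathcal U)$$
*is an isomorphism of categories.*

*Proof.* By univalence, $H$ is surjective on objects. When proving a proposition, we may therefore assume that the objects and morphisms involved lie in the image of $H$. Being negative or positive is a proposition, and so is having shifts, by (D2). Both hold for $Ha$ by Lemma 1. In the same way, $G$ is a duploid functor if and only if $GH$ is. Duploid functors preserve lti-isomorphisms by (D1), so Theorem 2 applies. ∎

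## 5 Duploids from Adjunctions

Let $A$ be an adjunction $L\dashv R$, with $L:\mathcal P\to\mathcal N$, unit $\eta$ and counit $\epsilon$. Write $T=RL$ for its monad, with multiplication $\mu$, and $K=LR$ for its comonad. The comparison functors into the Eilenberg–Moore categories are

$$\mathsf{alg}:\mathcal N\to\mathcal P^T,\quad n\mapsto(Rn,R\epsilon_n),\qquad\qquad \mathsf{coalg}:\mathcal P\to\mathcal N^K,\quad p\mapsto(Lp,L\eta_p).$$

"Dually" refers to the opposite adjunction, which exchanges the two polarities.

We first recall the envelope duploid and describe our construction. We then prove univalence, and finish with the structure theorem.

### 5.1 The Envelope Duploid

An *oblique morphism* $f:O(p,n)$ is a pair of adjoint transposes $f^\flat:Lp\to n$ and $f^\sharp:p\to Rn$. Morphisms $u$ of $\mathcal P$ and $v$ of $\mathcal N$ act on it by
$$(u\cdot f\cdot v)^\flat=Lu;f^\flat;v,\qquad (u\cdot f\cdot v)^\sharp=u;f^\sharp;Rv.$$

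**Definition 6 ([11, Sec. 5.1]).** An object of the *envelope duploid* $\mathcal E[A]$ is a triple $a=(a^+,a^-,c_a)$, with $c_a:O(a^+,a^-)$, such that $c_a^\sharp$ or $c_a^\flat$ is invertible. We call $a$ *$\sharp$-invertible* or *$\flat$-invertible* accordingly. The morphisms $a\to b$ are the elements of $O(a^+,b^-)$, and $\mathsf{id}_a:=c_a$. For $f:a\to b$ and $g:b\to d$, composition is determined by

$$(u\cdot c_b);g=u\cdot g,\qquad f;(c_b\cdot v)=f\cdot v.\tag{3}$$

If $b$ is $\sharp$-invertible, each $f$ is uniquely of the form $u\cdot c_b$. If $b$ is $\flat$-invertible, each $g$ is uniquely of the form $c_b\cdot v$. In either case one rule of (3) defines composition and the other follows from it, so both hold for every $b$.

Write $\iota^\oplus p$ for the object $(p,Lp,c)$ with $c^\flat=\mathsf{id}$, and $\iota^\ominus n$ for $(Rn,n,c)$ with $c^\sharp=\mathsf{id}$. We use the following from [11, Secs. 5.1–5.2]. The $\sharp$-invertible objects are negative and the $\flat$-invertible ones are positive. The envelope is a duploid, with ${\Uparrow}a=\iota^\ominus a^-$ and ${\Downarrow}a=\iota^\oplus a^+$ equipped as in Lemma 3(2) below. Finally,

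$$\begin{aligned}f:a\to\iota^\oplus q\text{ is thunkable}&\iff f^\sharp;T\eta_q=f^\sharp;\eta_{Tq},\\ g:\iota^\ominus n\to b\text{ is linear}&\iff K\epsilon_n;g^\flat=\epsilon_{Kn};g^\flat.\end{aligned}\tag{4}$$

**Lemma 3.**

1. *Morphisms $a\to b$ of the form $u\cdot c_b$ are thunkable, and those of the form $c_a\cdot v$ are linear. If $u$ and $v$ are invertible and $u\cdot c_b=c_a\cdot v$, this morphism is an lt-isomorphism.*
2. *A $\sharp$-invertible object $a'$ with the same negative component as $a$ is an upshift of $a$, with force $c_{a'}$ and delay $c_a$. Dually for downshifts.*
3. *If $a$ is $\flat$-invertible, then $\iota^\oplus a^+\cong a$. If $a$ is $\sharp$-invertible, then $a\cong\iota^\ominus a^-$.*

*Proof.* (1) We have $u\cdot(g;h)=(u\cdot g);h$, by (3) and cases on the middle object. Therefore
$$((u\cdot c_b);g);h=u\cdot(g;h)=(u\cdot c_b);(g;h).$$
Linearity is dual. The inverse in the last claim is $u^{-1}\cdot c_a=c_b\cdot v^{-1}$.

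(2) The two morphisms are $c_{a'}\cdot\mathsf{id}$ and $c_a\cdot\mathsf{id}$. They are linear by (1) and mutually inverse by (3).

(3) Apply (1) with $u=\mathsf{id}$ and $v=c_a^\flat$, or dually. ∎

Munch-Maccagnoni's duploid, called the *oblique duploid* in [11], has objects $\mathcal P\amalg\mathcal N$. Its morphisms are those of $\mathcal E[A]$ between the objects $\iota^\oplus p$ and $\iota^\ominus n$, so its inclusion into $\mathcal E[A]$ is a weak equivalence. It is *univalent as a split duploid* if two categories are univalent: the objects of $\mathcal P$ with the thunkable morphisms, and the objects of $\mathcal N$ with the linear ones.

**Lemma 4.** *The map $f\mapsto f^\flat$ is a bijection from thunkable morphisms $\iota^\oplus p\to\iota^\oplus q$ to coalgebra morphisms $\mathsf{coalg}\,p\to\mathsf{coalg}\,q$, and it preserves identities and composition. Hence*
$$(\iota^\oplus p\cong\iota^\oplus q)\simeq(\mathsf{coalg}\,p\cong\mathsf{coalg}\,q),\qquad\text{and dually}\qquad(\iota^\ominus n\cong\iota^\ominus m)\simeq(\mathsf{alg}\,n\cong\mathsf{alg}\,m).$$

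*Proof.* The coalgebra condition $f^\flat;L\eta_q=L\eta_p;Kf^\flat$ has right side $Lf^\sharp$. Its transpose is the first equation of (4). Composition is preserved by (3), because $g=c_{\iota^\oplus q}\cdot g^\flat$. Finally, all morphisms out of $\iota^\oplus p$ are linear. ∎

**Definition 7 ([8,11]).** $A$ is *positive equalizing* if each $\eta_q$ is an equalizer of $T\eta_q$ and $\eta_{Tq}$. It is *negative equalizing* if each $\epsilon_n$ is a coequalizer of $K\epsilon_n$ and $\epsilon_{Kn}$. It is *fully equalizing* if both hold.

**Lemma 5.** *Let $A$ be fully equalizing. For all objects $a,b$ of $\mathcal E[A]$, the maps*
$$\mathcal P(a^+,b^+)\to\mathcal E[A]_t(a,b),\ \ u\mapsto u\cdot c_b,\qquad\quad\mathcal N(a^-,b^-)\to\mathcal E[A]_l(a,b),\ \ v\mapsto c_a\cdot v$$
*are bijections that preserve identities and composition. Positive objects are $\flat$-invertible, and negative objects are $\sharp$-invertible.*

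*Proof.* Identities and composition are preserved by (3). The first map is clearly bijective if $b$ is $\sharp$-invertible. If $b$ is $\flat$-invertible, compose with the isomorphism of Lemma 3(3), whose component $u$ is the identity, to reduce to $b=\iota^\oplus q$. Then $(u\cdot c_b)^\sharp=u;\eta_q$, and by (4) bijectivity is the equalizer property. The second map is dual.

If $a$ is positive, then $\mathsf{unwrap}_a=c_{{\Downarrow}a}\cdot c_a^\flat$ has the linear inverse $\mathsf{wrap}_a$. So $c_a^\flat$ is invertible, by the second bijection. The negative case is dual. ∎

### 5.2 Construction

We shall replace $\mathcal N$ and $\mathcal P$ one at a time, without changing the envelope up to weak equivalence. To compare envelopes we need maps of adjunctions. Let $B$ be a second adjunction, whose data carry primes.

**Definition 8.** A *map* $F:A\to B$ consists of functors $F^+:\mathcal P\to\mathcal P'$ and $F^-:\mathcal N\to\mathcal N'$, and functions $F:O(p,n)\to O'(F^+p,F^-n)$, such that:

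- $F(u\cdot f\cdot v)=F^+u\cdot Ff\cdot F^-v$;
- $(Ff)^\sharp$ is invertible whenever $f^\sharp$ is, and $(Ff)^\flat$ is invertible whenever $f^\flat$ is.

Such a map induces $\mathcal E[F]:\mathcal E[A]\to\mathcal E[B]$, given by $a\mapsto(F^+a^+,F^-a^-,Fc_a)$ and $f\mapsto Ff$.

**Lemma 6.** *$\mathcal E[F]$ is a duploid functor. It is a weak equivalence if $F$ is bijective on each $O(p,n)$ and $F^+$ and $F^-$ are essentially surjective.*

*Proof.* It is a functor by (3), and it sends shifts to shifts by Lemma 3(2). So Lemma 2 applies.

Under the further hypotheses it is fully faithful. Let $b:\mathcal E[B]$ be $\flat$-invertible, the other case being dual. Choose $u:F^+p\cong b^+$, and let $a:=\mathcal E[F](\iota^\oplus p)$, which is $\flat$-invertible. The isomorphism $v:=(c_a^\flat)^{-1};L'u;c_b^\flat$ satisfies $c_a\cdot v=u\cdot c_b$. So $a\cong b$ by Lemma 3(1). ∎

**Definition 9.** Let $\overline{\mathcal N}$ be the full subcategory of $\mathcal P^T$ on the algebras $X$ for which there exist $n:\mathcal N$ and an isomorphism $\mathsf{alg}\,n\cong X$. It contains the free algebras $\mathsf{alg}(Lp)$, so the free–forgetful adjunction restricts to one between $\mathcal P$ and $\overline{\mathcal N}$. We call this the *negative saturation* $\mathsf{sat}^\ominus A$.

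Dually, the *positive saturation* $\mathsf{sat}^\oplus A$ keeps $\mathcal N$. It replaces $\mathcal P$ by the category $\overline{\mathcal P}$ of coalgebras that are isomorphic to some $\mathsf{coalg}\,p$.

The truncation in this definition matters: an object of $\overline{\mathcal N}$ does not remember $n$.

**Lemma 7.**

1. *There is a map $\sigma:A\to\mathsf{sat}^\ominus A$ for which $\mathcal E[\sigma]$ is a weak equivalence.*
2. *$\mathsf{sat}^\ominus A$ is negative equalizing. It is positive equalizing if $A$ is.*
3. *If $\mathcal P$ is univalent, so is $\overline{\mathcal N}$.*

*The dual statements hold for $\mathsf{sat}^\oplus A$.*

*Proof.* (1) Take $\sigma^+:=\mathrm{Id}$, $\sigma^-:=\mathsf{alg}$ and $(\sigma f)^\sharp:=f^\sharp$. This is bijective on oblique morphisms. It respects the actions because $\mathsf{alg}\,v$ has underlying morphism $Rv$. Also
$$(\sigma f)^\flat=Tf^\sharp;R\epsilon_n=\mathsf{alg}(f^\flat),$$
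so invertibility of either transpose is preserved. Both $\sigma^+$ and $\sigma^-$ are essentially surjective, so Lemma 6 applies.

(2) The counit at an algebra $(x,\xi)$ is $\xi$, and the pair of Definition 7 is
$$T\xi,\ \mu_x:(T^2x,\mu_{Tx})\rightrightarrows(Tx,\mu_x).$$
The morphism $\xi$ is its coequalizer in $\mathcal P^T$ [5, Sec. VI.7], and hence in the full subcategory $\overline{\mathcal N}$. The positive requirement depends only on $\mathcal P$, $T$ and $\eta$, which are unchanged.

(3) Given an algebra $(x,\xi)$ and $u:x\cong y$, exactly one algebra structure on $y$ makes $u$ a homomorphism, namely $Tu^{-1};\xi;u$. Membership of $\overline{\mathcal N}$ is a proposition, and is invariant under isomorphism. So the fan of $(x,\xi)$ in $\overline{\mathcal N}$ is equivalent to the fan of $x$ in $\mathcal P$, and (C1) applies. ∎

**Definition 10.** If $\mathcal P$ is univalent, put $\overline A:=\mathsf{sat}^\oplus(\mathsf{sat}^\ominus A)$. If instead $\mathcal N$ is univalent, put $\overline A:=\mathsf{sat}^\ominus(\mathsf{sat}^\oplus A)$. The *saturated duploid* of $A$ is $\mathcal S[A]:=\mathcal E[\overline A]$.

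### 5.3 Univalence

We begin by deciding when an envelope duploid is univalent. No assumption is made on $\mathcal N$ or $\mathcal P$.

**Theorem 4.** *For any adjunction $A$, the following are equivalent.*

- *(a) The envelope duploid is univalent.*
- *(b) The oblique duploid is univalent as a split duploid.*
- *(c) For all $p,q:\mathcal P$ and $n,m:\mathcal N$, the canonical maps*
$$(p=q)\to(\mathsf{coalg}\,p\cong\mathsf{coalg}\,q),\qquad(n=m)\to(\mathsf{alg}\,n\cong\mathsf{alg}\,m)$$
*are equivalences.*

*Proof.* Lemmas 1 and 4 give (b)⇔(c). For the rest we use an auxiliary condition:

> (F) The fan of each $Lp$ in $\mathcal N$, and of each $Rn$ in $\mathcal P$, is contractible.

The $\flat$-invertible objects form a subtype of the objects of $\mathcal E[A]$, equivalent to $\sum_p\sum_n(Lp\cong n)$. So under (F), $\iota^\oplus$ is an embedding whose image consists of the $\flat$-invertible objects. Dually, $\iota^\ominus$ is an embedding onto the $\sharp$-invertible objects. By path induction, the first map of (c) is the composite

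$$(p=q)\to(\iota^\oplus p=\iota^\oplus q)\xrightarrow{\ \mathsf{idtoiso}\ }(\iota^\oplus p\cong\iota^\oplus q)\simeq(\mathsf{coalg}\,p\cong\mathsf{coalg}\,q).\tag{5}$$

*(a)⇒(c).* We first prove (F). Given $e:Lp\cong n$, let $a:=\iota^\oplus p$, and let $b$ be the object $(p,n,c_b)$ with $c_b^\flat=e$. By Lemma 3(1), $c_a\cdot e$ is an isomorphism $a\cong b$. By (a), it equals $\mathsf{idtoiso}\,\pi$ for some $\pi:a=b$.

For any identification $\pi$ of envelope objects, with negative component $\pi^-$, path induction gives $\mathsf{idtoiso}\,\pi=c_a\cdot\mathsf{idtoiso}\,\pi^-$. Here $c_a^\flat=\mathsf{id}$, so $e=\mathsf{idtoiso}\,\pi^-$. Hence $(Lp,\mathsf{id})=(n,e)$ in the fan of $Lp$. With its dual, this proves (F). Now every map in (5) is an equivalence, and dually, so (c) holds.

*(c)⇒(a).* Again we first prove (F). The composite
$$(Lp=n)\to(Lp\cong n)\to(\mathsf{alg}(Lp)\cong\mathsf{alg}\,n)$$
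is an equivalence. Its second map is injective, since a morphism $e$ out of $Lp$ is determined by $\eta_p;Re$. So the second map is a bijection of sets, and the first is an equivalence. With its dual, this proves (F).

Next we show that every positive object $b$ is $\flat$-invertible. We may suppose that $b$ is $\sharp$-invertible, and so by (F) that $b=\iota^\ominus n$. The morphism $g:b\to\iota^\oplus Rn$ with $g^\flat=\mathsf{id}_{Kn}$ is linear, so $K\epsilon_n=\epsilon_{Kn}$ by (4). Then
$$R\epsilon_n;\eta_{Rn}=\eta_{RKn};RK\epsilon_n=\eta_{RKn};R\epsilon_{Kn}=\mathsf{id}.$$
A triangle identity gives $\eta_{Rn};R\epsilon_n=\mathsf{id}$, so $\mathsf{alg}\,\epsilon_n$ is invertible. By (c), it equals $\mathsf{alg}\,e$ for some isomorphism $e:Kn\cong n$. Both $e$ and $\epsilon_n$ are morphisms out of $L(Rn)$, so $e=\epsilon_n$. Thus $c_b^\flat=\epsilon_n$ is invertible.

Finally we show that the fan of any object $a$ is contractible. This is a proposition, so by duality and (F) we may suppose $a=\iota^\oplus p$. Any $b\cong a$ is positive by (D1), and so lies in the image of the embedding $\iota^\oplus$. By Lemma 4 and (c),
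$$\sum_b(\iota^\oplus p\cong b)\;\simeq\;\sum_q(\iota^\oplus p\cong\iota^\oplus q)\;\simeq\;\sum_q(p=q),$$
which is contractible. ∎

**Corollary 1 ([11]).** *The envelope of a fully equalizing adjunction between univalent categories is univalent.*

*Proof.* Since $(u\cdot c_{\iota^\oplus q})^\flat=Lu$, Lemmas 4 and 5 make $\mathsf{coalg}$ fully faithful. Dually, so is $\mathsf{alg}$. Univalence of the categories then gives (c). ∎

Neither hypothesis of the corollary is necessary.

*Example 1.* Fix a monoid $M$. Let $\mathcal P$ be the category of finite ordinals and monotone maps, modified by taking $M$ as the endomorphisms of $0$. Composition is forced, since $0$ has exactly one map to each other ordinal and receives none. Let $\mathcal N$ be the category of nonzero finite ordinals and top-preserving monotone maps. The inclusion $R$ has the left adjoint $Lp=p+1$, which sends all of $M$ to the identity.

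Every isomorphism between nonzero ordinals is an identity, so (c) holds and $\mathcal E[A]$ is univalent. It is not associative, by (4), because $T\eta_0\ne\eta_{T0}$. If $M$ has two distinct elements then $\eta_0$ is not monic, so $A$ is not positive equalizing. For $M=\{1,e\}$ with $e^2=e$, both categories are univalent. For $M=\mathbb Z/2$, the category $\mathcal P$ is not.

On the other hand, the envelope fails to be univalent in familiar cases.

*Example 2.* Assume a univalent universe.

- Let $L=\mathbb Q[x]\otimes-$, from abelian groups to $\mathbb Q[x]$-modules. Both categories are univalent. But $L$ inverts $\mathbb Z\to\mathbb Q$, so $\mathsf{coalg}\,\mathbb Z\cong\mathsf{coalg}\,\mathbb Q$, and (c) fails.
- Take the Kleisli adjunction of the free $\mathbb Q$-vector space monad on sets. Multiplication by $2$ is an automorphism of the free algebra on a singleton. It comes from no identification, so (c) fails.

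Our main result covers both examples, and more generally the Kleisli adjunction of every monad on a univalent category.

**Theorem 5.** *Let $A$ be any adjunction for which either $\mathcal P$ or $\mathcal N$ is univalent. Then $\overline A$ is a fully equalizing adjunction between univalent categories, and the saturated duploid $\mathcal S[A]$ is univalent. The map $A\to\overline A$ induces a weak equivalence $\mathcal E[A]\to\mathcal S[A]$. Thus $\mathcal S[A]$ is the Rezk completion of both the envelope and the oblique duploid of $A$.*

*Proof.* By duality, let $\mathcal P$ be univalent. By Lemma 7, $\mathsf{sat}^\ominus A$ is negative equalizing, and its negative category $\overline{\mathcal N}$ is univalent. Now apply the dual of Lemma 7 to $\mathsf{sat}^\ominus A$. The resulting adjunction $\overline A$ is positive equalizing and is still negative equalizing. Its negative category is still $\overline{\mathcal N}$, and its positive category is univalent because $\overline{\mathcal N}$ is. So $\mathcal S[A]$ is univalent by Corollary 1. The two maps $\sigma$ induce weak equivalences of envelopes, and these compose by Lemma 1. ∎

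When both categories are univalent, the two orders in Definition 10 give isomorphic duploids, by Theorem 2. When neither is, we need a Rezk completion for categories, and nothing more.

**Theorem 6.** *The following schemes are equivalent.*

1. *Every category has a Rezk completion.*
2. *Every unital magmoid has a Rezk completion.*
3. *Every duploid has a weak equivalence into a univalent duploid.*
4. *For every adjunction $A$, the duploid $\mathcal E[A]$ has a weak equivalence into a univalent duploid.*

*Proof.* Theorem 1 gives (1)⇒(2), Theorem 3 gives (2)⇒(3), and (3)⇒(4) is immediate.

For (4)⇒(1), take the identity adjunction on a category $\mathcal C$. The two transposes of an oblique morphism coincide, so every envelope object is $\flat$-invertible. By Lemma 3(3), $\iota^\oplus$ extends to a weak equivalence $\mathcal C\to\mathcal E[\mathrm{Id}\dashv\mathrm{Id}]$. Composing gives a weak equivalence from $\mathcal C$ into a univalent unital magmoid $\mathcal U$. It is surjective on objects, so by Lemma 1 every object of $\mathcal U$ is negative. Hence $\mathcal U$ is associative, and is a univalent category. ∎

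*Remark 1.* Scheme (1) holds for the categories in a univalent universe, with the completion in the next universe [1, Thm. 8.5]. It also holds given a suitable higher inductive type [12, Sec. 9.9]. In these settings, therefore, *every* adjunction has a univalent duploid.

The type theory of Section 2, however, is consistent with uniqueness of identity proofs. Under that axiom the one-object category $\mathbb Z/2$ has no Rezk completion. So the remaining hypothesis of Theorem 5 cannot be dropped in that type theory.

### 5.4 The Structure Theorem

**Definition 11.** A *2-cell* $\alpha:F\Rightarrow G$ between maps $A\to B$ is a pair of natural transformations $\alpha^+:F^+\Rightarrow G^+$ and $\alpha^-:F^-\Rightarrow G^-$ such that
$$Ff\cdot\alpha^-_n=\alpha^+_p\cdot Gf\qquad\text{for all }f:O(p,n).$$
Maps and 2-cells form a category $\mathbf{Adj}(A,B)$. Composition and whiskering are componentwise.

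A 2-cell induces the components
$$\mathcal E[\alpha]_a:=\alpha^+_{a^+}\cdot Gc_a=Fc_a\cdot\alpha^-_{a^-}.$$
These are linear and thunkable by Lemma 3(1). By (3), their naturality is the equation of Definition 11, and $\mathcal E$ preserves composition of 2-cells. It preserves identities, composition of maps and whiskering directly from the definitions.

**Theorem 7.** *If $B$ is fully equalizing, then for every adjunction $A$ the functor*
$$\mathcal E:\mathbf{Adj}(A,B)\to\mathbf{Dupl}(\mathcal E[A],\mathcal E[B])$$
*is an equivalence of categories.*

*Proof. Full faithfulness.* Let $\theta:\mathcal E[F]\Rightarrow\mathcal E[G]$. By Lemma 5 there are unique $\alpha^+_p$ and $\alpha^-_n$ with
$$\theta_{\iota^\oplus p}=\alpha^+_p\cdot Gc_{\iota^\oplus p},\qquad\theta_{\iota^\ominus n}=Fc_{\iota^\ominus n}\cdot\alpha^-_n.$$
So $\theta$ has at most one preimage. We check that $\alpha$ is one, using naturality of $\theta$ and (3).

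- At $u\cdot c_{\iota^\oplus q}:\iota^\oplus p\to\iota^\oplus q$, naturality reads $(F^+u;\alpha^+_q)\cdot Gc_{\iota^\oplus q}=(\alpha^+_p;G^+u)\cdot Gc_{\iota^\oplus q}$. So $\alpha^+$ is natural by Lemma 5. Dually, $\alpha^-$ is natural.
- At $f:\iota^\oplus p\to\iota^\ominus n$, it is the equation of Definition 11.
- At $\mathsf{unwrap}_a$, it reads $\theta_a=\alpha^+_{a^+}\cdot Gc_a$. So $\theta=\mathcal E[\alpha]$.

*Preimages.* Let $\Phi:\mathcal E[A]\to\mathcal E[B]$ be a duploid functor. Put
$$F^+p:=(\Phi\iota^\oplus p)^+,\qquad F^-n:=(\Phi\iota^\ominus n)^-.$$
For $f:O(p,n)$, let $Ff$ be the image under $\Phi$ of $f:\iota^\oplus p\to\iota^\ominus n$. For $u:p\to q$, the morphism $\Phi(u\cdot c_{\iota^\oplus q})$ is thunkable. By Lemma 5 it equals $F^+u\cdot c_{\Phi\iota^\oplus q}$ for a unique $F^+u$, and this makes $F^+$ a functor. Define $F^-$ dually. Applying $\Phi$ to $u\cdot f=(u\cdot c_{\iota^\oplus q});f$ gives $F(u\cdot f)=F^+u\cdot Ff$, and dually $F(f\cdot v)=Ff\cdot F^-v$.

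The morphism $\mathsf{unwrap}_a$ is invertible in $\mathcal E[A]_t$, and $\mathsf{delay}_a$ is invertible in $\mathcal E[A]_l$. So Lemma 5 gives isomorphisms $u_a:F^+a^+\cong(\Phi a)^+$ and $v_a:(\Phi a)^-\cong F^-a^-$ with
$$\Phi(\mathsf{unwrap}_a)=u_a\cdot c_{\Phi a},\qquad\Phi(\mathsf{delay}_a)=c_{\Phi a}\cdot v_a.$$
For $f:a\to b$, the same oblique morphism viewed as a morphism ${\Downarrow}a\to{\Uparrow}b$ is $(\mathsf{unwrap}_a;f);\mathsf{delay}_b$. Therefore

$$Ff=u_a\cdot\Phi f\cdot v_b,\qquad\text{and in particular}\qquad Fc_a=u_a\cdot c_{\Phi a}\cdot v_a.\tag{6}$$

Suppose that $f:O(p,n)$ has $f^\flat$ invertible. Then $a:=(p,n,f)$ is positive, so $\Phi a$ is positive, and hence $\flat$-invertible by Lemma 5. By (6), $(Ff)^\flat$ is invertible. With the dual argument, this shows that $F$ is a map of adjunctions.

Finally, put $\theta_a:=u_a\cdot c_{\Phi a}=Fc_a\cdot v_a^{-1}$. By Lemma 3(1), this is an lt-isomorphism $\mathcal E[F]a\to\Phi a$. It is natural by (3) and (6):
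$$Ff;\theta_b=Ff\cdot v_b^{-1}=u_a\cdot\Phi f=\theta_a;\Phi f.$$
Thus $\mathcal E[F]\cong\Phi$. ∎

By a *biequivalence* we mean a 2-functor that is an equivalence on hom-categories, with a chosen preimage of each object up to equivalence. A universe is needed only to collect the objects into a type.

**Theorem 8.**

1. *$\mathcal E$ is a biequivalence from fully equalizing adjunctions between univalent categories to univalent duploids.*
2. *Let $A$ be as in Theorem 5, and let $B$ be a fully equalizing adjunction between univalent categories. Precomposition with $A\to\overline A$ is an equivalence $\mathbf{Adj}(\overline A,B)\to\mathbf{Adj}(A,B)$, and*
$$\mathbf{Dupl}(\mathcal S[A],\mathcal E[B])\simeq\mathbf{Adj}(A,B).$$

*Proof.* (1) By Corollary 1 and Theorem 7, it remains to find a preimage of a univalent duploid $\mathcal D$. We use the following results of [11].

- The shifts of $\mathcal D$ form a fully equalizing adjunction ${\Uparrow}\dashv{\Downarrow}$, between its positive objects with thunkable morphisms and its negative objects with linear morphisms. There is a weak equivalence $\mathcal D\to\mathcal E[{\Uparrow}\dashv{\Downarrow}]$ (Secs. 5.3–5.4).
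- These two categories are univalent when $\mathcal D$ is (Sec. 4.2).
- A weak equivalence between univalent unital magmoids is an isomorphism (Sec. 3.1).

With Corollary 1, they give an isomorphism $\mathcal D\cong\mathcal E[{\Uparrow}\dashv{\Downarrow}]$. By Lemma 1, it and its inverse are duploid functors.

(2) Consider the commutative square

$$\begin{array}{ccc}\mathbf{Adj}(\overline A,B)&\longrightarrow&\mathbf{Adj}(A,B)\\ \downarrow&&\downarrow\\ \mathbf{Dupl}(\mathcal S[A],\mathcal E[B])&\longrightarrow&\mathbf{Dupl}(\mathcal E[A],\mathcal E[B]).\end{array}$$

The vertical functors are equivalences by Theorem 7. The bottom one is an isomorphism by Theorems 3 and 5, since $\mathcal E[B]$ is univalent. Both claims follow. ∎

Thus, among adjunctions between univalent categories, the fully equalizing ones are reflective. They are biequivalent to univalent duploids, and the reflection sends $A$ to $\mathcal S[A]$.

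## 6 Conclusions and Future Work

A univalent duploid can be built from an adjunction without the equalizing requirement. If one of the two categories is univalent, two Eilenberg–Moore steps suffice, and no universe is involved. For adjunctions in general, the problem is equivalent to the Rezk completion of categories. In both cases the result is determined by a universal property. The unmodified envelope duploid is univalent exactly when the oblique duploid is univalent as a split duploid.

Two tasks remain. The first is to formalize these results on top of the UniMath development of [11]. The second is to lift the completion to duploids with more structure, such as the monoidal and dialogue duploids of [6], which we have not considered.
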